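# Canonical forms for simple derivations and simple tuples of derivations in prime characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bavula proved that a special class of nilpotent simple derivations of $k[x_1,\dots,x_n]/(x_1^p,\dots,x_n^p)$ is a single orbit of the group of ring automorphisms. We classify all simple derivations, and more generally all finite tuples of derivations with no common nontrivial invariant ideal. The derivations need not be nilpotent, linear or commuting. The prime $p$ is arbitrary, and the field $k$ may be replaced by any simple ring of characteristic $p$. Every such tuple has an explicit canonical form, which determines its conjugacy class and its isotropy group. The canonical form extends to rings with no chain condition.

## 1. Introduction

Throughout, $p$ is a prime. Rings need not be associative, commutative or unital unless this is stated. Derivations and automorphisms are not assumed linear over any given field. A tuple $\Delta=(\delta_1,\dots,\delta_d)$ of derivations of a ring $A$ is *simple* if $A^2\ne0$ and the only ideals stable under all $\delta_j$ are $0$ and $A$.

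Let $S$ be a simple ring with $pS=0$; in particular $S^2=S\neq0$. Its *centroid* $C$ is the field of additive maps $c:S\to S$ with $c(ab)=c(a)b=a\,c(b)$. If $S=k$ is a field, then $C=k$. Put
$$O_n(S)=S\otimes_{\mathbb F_p}\mathbb F_p[x_1,\dots,x_n]/(x_1^p,\dots,x_n^p).$$
Write $b(0)$ for the constant term of $b$, and $\partial_i=\partial/\partial x_i$. Elements of $\operatorname{Der}S$, $\operatorname{Aut}S$ and $C$ act on $O_n(S)$ through the coefficients. Let
$$G=\{g\in\operatorname{Aut}O_n(S): (gb)(0)=b(0)\text{ for all }b\}.$$
For $0\le i<p^n$ with base-$p$ expansion $i=\sum_m\alpha_mp^{m-1}$, put $z_i=\prod_m x_m^{\alpha_m}/\alpha_m!$. Finally, let
$$\partial=\sum_{m=1}^n z_{p^{m-1}-1}\,\partial_m .$$

### Known results

Harper [H] proved that the differentiably simple Noetherian commutative rings of characteristic $p$ are the rings $O_n(k)$ with $k$ a field. Block [Bl] proved that the differentiably simple rings of characteristic $p$ with a minimal ideal are the rings $O_n(S)$. For the derivations themselves, the best results I know are the following.

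* **Arbitrary fields, one orbit.** Bavula [Ba] considers the nilpotent simple derivations $\delta$ of $O_n(k)$ such that each nonzero $\delta^{p^i}$ takes the value $1$ on the maximal ideal. He proves that they form the orbit of $\partial$ under $\operatorname{Aut}O_n(k)$, with stabilizer $\operatorname{Aut}k$.

* **Algebraically closed fields, one linear derivation.** For $p>2$ and $(p,n)\neq(3,1)$, Premet [P2, Theorem 2] gives a normal form for the $k$-linear derivations with kernel $k$. This builds on [P1], where each fibre of the characteristic polynomial map is shown to contain a unique open orbit, with trivial stabilizers. Liu, Pei and Xia [LPX, Lemma 3.1] prove for all $p>2$ that a simple $k$-linear derivation is conjugate to
$$\sum_{i\le r}x_1^{p-1}\cdots x_{i-1}^{p-1}\partial_i+\sum_{i>r}\nu_i(1+x_i)\partial_i,$$
with the $\nu_i$ linearly independent over $\mathbb F_p$.

* **Finite fields, enumeration.** Petrogradsky [Pe] and Petrogradsky–Smirnov [PS] use tuples of derivations of $O_n(\mathbb F_q)$ to count subalgebras of free restricted Lie algebras.

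### New results

The first theorem removes all of Bavula's hypotheses on the derivation other than simplicity, and covers all of Block's rings.

**Theorem A.** Let $n\ge1$. For $e\in\operatorname{Der}S$ and $c\in C^n$ put
$$D_{e,c}=\partial+z_{p^n-1}\Big(e+\sum_{m=1}^n c_m\partial_m\Big).$$

1. The map $(g,e,c)\mapsto\delta=g^{-1}D_{e,c}\,g$ is a bijection from $G\times\operatorname{Der}S\times C^n$ onto the set of all simple derivations of $O_n(S)$. Its inverse is given by
$$g(a)=\sum_{i<p^n}(\delta^ia)(0)\,z_i,\qquad (\delta^{p^n}a)(0)=e\big(a(0)\big)+\sum_{m=1}^nc_m\big((\delta^{p^{m-1}}a)(0)\big).$$
2. The conjugacy classes of simple derivations correspond bijectively to the orbits of $\operatorname{Aut}S$ on $\operatorname{Der}S\times C^n$. The isotropy group of $D_{e,c}$ is the stabilizer of $(e,c)$ in $\operatorname{Aut}S$. Moreover $\ker D_{e,c}=\ker e\subseteq S$.
3. Let $S=k$ be a field and $k_0=\ker e$. Then $D_{e,c}$ is nilpotent if and only if $h=[k:k_0]$ is finite and
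$$\det\Big(t^{p^n}-\sum_m t^{p^{m-1}}c_m-e\Big)=t^{hp^n},$$
where $e$ and the $c_m$ are viewed as $k_0$-linear operators on $k$. The nilpotent simple derivations form a single conjugacy class if and only if $k$ is perfect.

Bavula's theorem describes the one class $(e,c)=(0,0)$, for $S$ a field.

Theorem A comes from the case $d=1$ of the main result. Fix $d\geq1$. A *type* of length $n$, where $0\le n\le\infty$, is a sequence $\lambda=(\lambda_1,\lambda_2,\dots)$ of $n$ integers such that
$$0\le\lambda_1\le\lambda_2\le\cdots,\qquad \lambda_m\le(d-1)p^{m-1}.$$
Section 2 defines an explicit set $\operatorname{Can}_\lambda(S)$ of *canonical* $d$-tuples. For finite $n$ they act on $O_n(S)$, and their free coefficients give a bijection
$$\operatorname{Can}_\lambda(S)\cong(\operatorname{Der}S)^{\ell}\times C^{\,n\ell-|\lambda|},\qquad \ell=(d-1)p^n+1,\quad|\lambda|=\sum_m\lambda_m. \tag{1}$$

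**Theorem B.** Let $n$ be finite, and let $\lambda$ range over the types of length $n$.

1. The map $(g,D)\mapsto g^{-1}Dg$ is a bijection from $G\times\bigsqcup_\lambda\operatorname{Can}_\lambda(S)$ onto the set of all simple $d$-tuples of derivations of $O_n(S)$.
2. The simultaneous conjugacy classes of simple $d$-tuples correspond bijectively to $\bigsqcup_\lambda\operatorname{Can}_\lambda(S)/\operatorname{Aut}S$. The isotropy group of a canonical tuple is the stabilizer of its parameters (1) in $\operatorname{Aut}S$.
3. For any field $k$ of characteristic $p$, the group $\operatorname{Aut}_kO_n(k)$ acts freely on the simple $d$-tuples of $k$-linear derivations. The canonical form identifies the set of orbits with $\bigsqcup_\lambda k^{\,n\ell-|\lambda|}$.

For an infinite type, canonical tuples act on a ring $B_\lambda(S)$ of formal series in infinitely many variables with $x_i^p=0$. For a finite type, $B_\lambda(S)=O_n(S)$. This lets us remove the Noetherian hypothesis.

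**Theorem C.** Consider pairs $(R,\Delta)$, where $R$ is a commutative associative unital $\mathbb F_p$-algebra and $\Delta$ is a simple $d$-tuple.

1. Up to isomorphism, these are exactly the pairs $(R,D|_R)$, where $k$ is a field of characteristic $p$, $D\in\operatorname{Can}_\lambda(k)$, and $R$ is a dense $D$-stable unital subring of $B_\lambda(k)$.
2. Isomorphic pairs of this form have the same type. The isomorphisms $(R,D)\to(R',D')$ are exactly the maps induced by field isomorphisms $\tau:k\to k'$ with $\tau D\tau^{-1}=D'$ and $\tau R=R'$.
3. $R$ is Noetherian if and only if $\lambda$ is finite.

I claim no novelty for a single $k$-linear derivation of $O_n(k)$, or for the resulting counts over finite fields. To my knowledge the classification is new for derivations not linear over a coefficient field, for general $S$, and for $d\ge2$. The last case appears to be new even over algebraically closed fields.

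The proofs are self-contained, but several ideas are borrowed. The formula for $g$ in Theorem A is a truncated Taylor map into Hurwitz series (see [Ke]). The recursion (2) below imitates Lazard elimination, and $\ell$ is the number in Kukin's Schreier formula for free restricted Lie algebras [Ku]. The weighted coordinates resemble the models of free nilpotent Lie algebras in [GG]. The choice of pivots is analogous to Reineke's cell decomposition of noncommutative Hilbert schemes [R].

## 2. Canonical tuples

### 2.1. Slots and pivots

Suppose that variables $x_1,x_2,\dots$ have been given positive integer weights $w_1,w_2,\dots$. For a finitely supported exponent vector $\alpha$ and $1\le j\le d$, put
$$\operatorname{wt}\alpha=\sum_i\alpha_iw_i,\qquad \operatorname{wt}(\alpha,j)=1+\operatorname{wt}\alpha,\qquad |\alpha|=\sum_i\alpha_i.$$
Declare $(\alpha,j)<(\alpha',j')$ if one of the following holds:

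* $\operatorname{wt}\alpha<\operatorname{wt}\alpha'$;
* the weights agree, $\alpha\neq\alpha'$, and $\alpha_i>\alpha_i'$ at the largest index $i$ where they differ;
* $\alpha=\alpha'$ and $j<j'$.

This is a total order. It is preserved by adding the same exponent vector to both sides, and it is unaffected by introducing further variables.

If all $\alpha_i<p$, write $x^{[\alpha]}=\prod_i x_i^{\alpha_i}/\alpha_i!$ and call $(\alpha,j)$ a *slot*. We write this slot as $x^{[\alpha]}\varepsilon_j$, where $\varepsilon_1,\dots,\varepsilon_d$ are formal basis vectors. It will label the coefficient of $x^{[\alpha]}$ in the $j$-th derivation. A slot of weight $r$ involves only variables of weight less than $r$.

A type $\lambda$ determines the weights recursively. Start with $L_0=\{\varepsilon_1,\dots,\varepsilon_d\}$. Given the set $L_{m-1}$ of slots in $x_1,\dots,x_{m-1}$, let the *pivot* $u_m$ be its $(\lambda_m+1)$-th smallest element. Put $w_m=\operatorname{wt}u_m$ and
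$$L_m=\{x_m^{[i]}s: s\in L_{m-1},\ 0\le i<p\}\setminus\{x_m^{[i]}u_m:0\le i<p-1\}. \tag{2}$$
Then $|L_m|=(d-1)p^m+1$, so the recursion is well defined.

Let $\mathbf 1_m$ be the $m$-th unit vector. For a monomial $x^{[\beta]}\ne1$, let $m$ be the least index with $\beta_m\neq0$, and set
$$s(\beta)=x^{[\beta-\mathbf 1_m]}u_m .$$
This is a slot, because its two factors involve disjoint sets of variables. The slots $s(\beta)$ are called *bound*, and all other slots are *free*. Note that $s(\mathbf 1_m)=u_m$ and $\operatorname{wt}s(\beta)=\operatorname{wt}\beta$.

**Lemma 2.1.**

(a) Types correspond bijectively to increasing sequences $u_1<u_2<\cdots$ with $u_m\in L_{m-1}$. For each type there are only finitely many variables, monomials and slots of each weight.

(b) The map $\beta\mapsto s(\beta)$ is injective. The set of slots in $x_1,\dots,x_m$ is the disjoint union of $L_m$ and the set of those $s(\beta)$ with $\beta$ supported in $\{1,\dots,m\}$.

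(c) Exactly $\lambda_m$ free slots are smaller than $u_m$.

*Proof.* (a) Every slot involving $x_m$ has weight greater than $w_m$. Hence $L_m$ and $L_{m-1}$ have the same $\lambda_m$ elements below $u_m$. Since $u_m\notin L_m$, we have $u_{m+1}>u_m$ exactly when $\lambda_{m+1}\ge\lambda_m$. Finiteness follows by induction on the weight $r$: slots of weight $r$ involve only variables of smaller weight, and distinct variables have distinct pivots.

(b) Use induction on $m$. For nonzero $\beta$ supported in $\{1,\dots,m-1\}$ we have $x_m^{[i]}s(\beta)=s(\beta+i\mathbf 1_m)$. The slots removed in (2) are $s(i\mathbf 1_m)$ for $1\le i<p$. Together with $L_m$, these list every slot in $x_1,\dots,x_m$ exactly once.

(c) A slot below $u_m$ involves only $x_1,\dots,x_{m-1}$. If $\beta_i\ne0$ for some $i\ge m$, then either $s(\beta)=u_i$ or $\operatorname{wt}s(\beta)>w_m$, so $s(\beta)\ge u_m$. By (b), the free slots below $u_m$ are therefore the elements of $L_{m-1}$ below $u_m$. ∎

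### 2.2. The definition

Let $B=B_\lambda(S)$ be the ring of all formal sums $\sum_\alpha a_\alpha x^{[\alpha]}$ with $a_\alpha\in S$. There is one variable for each term of $\lambda$, and $x_i^p=0$. Let $B^{>r}$ be the ideal of series with no terms of weight at most $r$. Then $B=\varprojlim B/B^{>r}$. A subring is *dense* if it maps onto every $B/B^{>r}$. If $\lambda$ is finite, the only dense subring is $B$.

**Definition.** A *canonical tuple of type $\lambda$* is a tuple $D=(D_1,\dots,D_d)$ of the form
$$D_j=\sum_\alpha x^{[\alpha]}v_{(\alpha,j)},\qquad v_s=e_s+\sum_ic_{s,i}\partial_i\qquad(e_s\in\operatorname{Der}S,\ c_{s,i}\in C),$$
subject to three conditions:

* **(C1)** $v_{u_m}=\partial_m$ for every $m$;
* **(C2)** $v_{s(\beta)}=0$ whenever $|\beta|\ge2$;
* **(C3)** $c_{s,i}=0$ whenever $s<u_i$.

By (C3), each $v_s$ is a finite sum, and each $D_j$ is a derivation of $B$ lowering weight by at most $1$. The $v_s$ are determined by the values of $D$ on $S$ and on the sets $Sx_i$.

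If $\lambda$ has finite length $n$, the free slots are the $\ell$ elements of $L_n$. By Lemma 2.1(c), condition (C3) removes exactly $|\lambda|$ of their coefficients $c_{s,i}$. This proves (1).

**Example.** For $p=d=n=2$ the types are $(0,0),(0,1),(0,2),(1,1),(1,2)$. The type $(0,2)$ has pivots $\varepsilon_1$ and $x_1\varepsilon_2$. Its canonical pairs are
$$D_1=\partial_1+x_1v_1+x_1x_2v_2,\qquad D_2=v_3+x_1\partial_2+x_2v_4+x_1x_2v_5 .$$
Here $v_1,v_3\in\operatorname{Der}S\oplus C\partial_1$ and $v_2,v_4,v_5\in\operatorname{Der}S\oplus C\partial_1\oplus C\partial_2$ are arbitrary.

### 2.3. Two lemmas

For a canonical tuple $D$ and $b\in B$, put
$$\nabla b=\sum_j(D_jb)\,\varepsilon_j=\sum_s v_s(b)\,s .$$
After multiplying out, this is a formal combination of slots with coefficients in $S$. The map $\nabla$ satisfies the Leibniz rule and does not lower weight.

**Lemma 2.2.**

(a) For $a\in S$ and $\beta\ne0$, we have $\nabla(ax^{[\beta]})=a\,s(\beta)+(\text{terms at larger slots})$.

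(b) Let $r\ge1$, and let $Y$ be the set of bound slots of weight $r$. Taking the coefficients of $\nabla b$ at $Y$ is a bijection from the homogeneous elements $b\in B$ of weight $r$ onto $S^Y$.

(c) If $b\neq0$, then $(D_{j_1}\cdots D_{j_r}b)(0)\ne0$ for some $r\ge0$ and some $j_1,\dots,j_r$.

*Proof.* By (C3),
$$\nabla(ax^{[\beta]})=\sum_se_s(a)\,x^{[\beta]}s+\sum_{i:\,\beta_i>0}\ \sum_{s\ge u_i}c_{s,i}(a)\,x^{[\beta-\mathbf 1_i]}s .$$
The first sum has weight greater than $\operatorname{wt}\beta$.

Let $t_i$ be the pair obtained by adding $\beta-\mathbf 1_i$ to the exponent vector of $u_i$. A nonzero term of the second sum lies at a slot $\ge t_i$, with equality only if $s=u_i$. Let $m$ be least with $\beta_m>0$. Then $t_m=s(\beta)$, and the term with $i=m$, $s=u_m$ is $a\,s(\beta)$ by (C1).

For $i>m$, the pairs $t_m$ and $t_i$ have the same weight. Their exponents last differ at index $i$, where they equal $\beta_i$ and $\beta_i-1$ respectively. Thus $t_m<t_i$, which proves (a).

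By (a) and Lemma 2.1, the map in (b) is triangular on finitely many copies of $S$, with identity maps on the diagonal. This proves (b).

If the lowest weight occurring in $b$ is $r\ge1$, then (b) shows that some $D_jb$ has lowest weight $r-1$. Induction gives (c). ∎

We will use the following observation twice. If $|\beta|\ge2$, write $\beta=\beta'+\beta''$ with both parts nonzero. Then $x^{[\beta']}x^{[\beta'']}$ is a nonzero $\mathbb F_p$-multiple of $x^{[\beta]}$. Since $S^2=S$,
$$Sx^{[\beta]}=(Sx^{[\beta']})(Sx^{[\beta'']}). \tag{3}$$

**Lemma 2.3.** Suppose that all $w_i\le r$. Let $E:B/B^{>r}\to S$ be additive, with $E(bb')=E(b)\,b'(0)+b(0)\,E(b')$. Then there is a unique $v=e+\sum_ic_i\partial_i$, with $e\in\operatorname{Der}S$ and $c_i\in C$, such that $E(b)=(vb)(0)$ for all $b$.

*Proof.* We must take $e=E|_S$ and $c_i(a)=E(ax_i)$. Clearly $e$ is a derivation. Applying $E$ to $(aa')x_i=(ax_i)a'=a(a'x_i)$ gives $c_i\in C$. By (3), $E$ vanishes on $Sx^{[\beta]}$ for $|\beta|\ge2$, and so does $b\mapsto(vb)(0)$. ∎

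## 3. The canonical form

All three theorems follow from the next one, which has no finiteness hypothesis on $A$.

**Theorem 3.1.** Let $\pi:A\to S$ be a surjective ring homomorphism, and let $\delta_1,\dots,\delta_d$ be derivations of $A$. There is a unique triple $(\lambda,D,T)$ in which $\lambda$ is a type, $D\in\operatorname{Can}_\lambda(S)$, and $T:A\to B_\lambda(S)$ is a ring homomorphism with dense image satisfying
$$T(a)(0)=\pi(a),\qquad T\delta_j=D_jT\quad(1\le j\le d).$$
If $(\delta_1,\dots,\delta_d)$ is simple, then $T$ is injective.

We construct the triple one weight at a time. Write $\equiv_r$ for equality of all coefficients of weight at most $r$. An *$r$-solution* is a triple $(\lambda,D,T)$ such that:

* $\lambda$ is a type with all $w_i\le r$, and hence is finite;
* $D$ is canonical of type $\lambda$, with $v_s=0$ for $\operatorname{wt}s>r$;
* $T:A\to B_\lambda/B_\lambda^{>r}$ is a surjective ring homomorphism with $T(a)(0)=\pi(a)$ and
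$$\sum_jT(\delta_ja)\,\varepsilon_j\equiv_r\nabla T(a)\qquad(a\in A). \tag{4}$$

Condition (4) makes sense because $\nabla$ does not lower weight. There is exactly one $0$-solution: $\lambda$ is empty, $D=0$ and $T=\pi$.

An $r$-solution *truncates* to an $(r-1)$-solution. To truncate, delete the variables of weight $r$, set $v_s=0$ for $\operatorname{wt}s=r$, and reduce $T$. By (C3), the remaining $v_s$ do not involve the deleted variables.

**Proposition 3.2.** For $r\ge1$, every $(r-1)$-solution is the truncation of exactly one $r$-solution.

*Proof.* Let $(\lambda^0,D^0,T^0)$ be an $(r-1)$-solution, with variables $x_1,\dots,x_m$ and operator $\nabla^0$. Put
$$Q=B_{\lambda^0}/B_{\lambda^0}^{>r},\qquad K=\ker T^0\subseteq\ker\pi .$$
Let $X$ be the finite set of slots of weight $r$. It does not change when variables of weight $r$ are added. Let $Y\subseteq X$ consist of the slots that are bound for $\lambda^0$. These are the $s(\beta)$ with $\operatorname{wt}\beta=r$. Each such $\beta$ has $|\beta|\ge2$, since $w_1,\dots,w_m<r$.

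**Step 1: a distinguished lift of $T^0$.** For $a\in A$ and a lift $b\in Q$ of $T^0(a)$, define
$$\rho(a,b)=\sum_jT^0(\delta_ja)\,\varepsilon_j-\nabla^0b,$$
taken modulo terms of weight greater than $r$. This is well defined because each $\varepsilon_j$ has weight $1$. By (4) for $T^0$, it is homogeneous of weight $r$, so it lies in $S^X$.

Two lifts of $T^0(a)$ differ by a homogeneous element of weight $r$. By Lemma 2.2(b) for $D^0$, there is exactly one lift $b=T'(a)$ for which $\rho(a,b)$ vanishes at every slot of $Y$. Write
$$\rho(a,T'(a))=\sum_{s\in X}E_s(a)\,s,\qquad\text{so that } E_s=0\text{ for }s\in Y.$$

The map $\rho$ is additive in the pair $(a,b)$. The Leibniz rule gives
$$\rho(aa',bb')=\rho(a,b)\,b'+b\,\rho(a',b')=\rho(a,b)\,\pi(a')+\pi(a)\,\rho(a',b').$$
The second equality holds because the values of $\rho$ already have weight $r$. Thus sums and products of distinguished lifts are distinguished. So $T':A\to Q$ is a ring homomorphism, each $E_s$ is additive, and
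$$E_s(aa')=E_s(a)\,\pi(a')+\pi(a)\,E_s(a'). \tag{5}$$

**Step 2: the new pivots.** For $u\in X$ put
$$J_u=\{y\in K:E_s(y)=0\text{ for all }s\in X\text{ with }s<u\}.$$
By (5), $J_u$ is an ideal of $A$ and $E_u(J_u)$ is an ideal of $S$. Since $S$ is simple, $E_u(J_u)$ is $0$ or $S$. Let
$$U=\{u\in X:E_u(J_u)=S\}.$$
This set has two properties.

* **(P1)** The map $(E_u)_{u\in U}:K\to S^U$ is surjective.
* **(P2)** If $y\in K$, $s\in X$, and $E_u(y)=0$ for all $u\in U$ with $u\le s$, then $E_s(y)=0$.

For (P1), prescribe the coordinates in increasing order. Adding an element of $J_u$ changes the coordinate $u$ arbitrarily and leaves the earlier ones unchanged. For (P2), induction on $s$ gives $y\in J_s$. Then $E_s(y)=0$ by hypothesis if $s\in U$, and by the definition of $U$ otherwise.

Since $U\cap Y=\emptyset$, Lemma 2.1(b) gives $U\subseteq L_m$. List $U$ as $u_{m+1}<\dots<u_{m'}$, where $m'=m$ if $U$ is empty. These slots are larger than the old pivots, since their weight is larger. Also (2) shows that $L_i\supseteq L_{i-1}\setminus\{u_i\}$ at every stage. By Lemma 2.1(a), $u_1,\dots,u_{m'}$ is the pivot sequence of a type $\lambda$ extending $\lambda^0$. Its new variables have weight $r$, and its bound slots of weight $r$ form the set $Y\sqcup U$.

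**Step 3: the homomorphism.** We have $B_\lambda/B_\lambda^{>r}=Q\oplus\bigoplus_{i>m}Sx_i$. Define
$$T(a)=T'(a)+\sum_{i>m}E_{u_i}(a)\,x_i .$$
In this quotient, a new variable times any element of positive weight is zero. Hence (5) shows that $T$ is a ring homomorphism lifting $T^0$.

We check that $T$ is surjective. Since $T^0$ is surjective, it suffices to show that the image contains all homogeneous elements of weight $r$.

First let $x^{[\beta]}$ be a monomial of weight $r$ in the old variables, and split $\beta$ as in (3). For $a,a'\in S$, the image contains elements that agree with $ax^{[\beta']}$ and $a'x^{[\beta'']}$ up to terms of weight $r$. Those terms do not affect the product. So the image contains $Sx^{[\beta]}$.

In particular the image contains $T'(y)$ for every $y\in K$. It therefore contains $T(y)-T'(y)=\sum_{i>m}E_{u_i}(y)x_i$. By (P1) it contains $\bigoplus_{i>m}Sx_i$, as required.

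**Step 4: the derivations.** By (P2), every $E_s$ vanishes on $\ker T$. So $E_s$ factors through $T$. By (5) and Lemma 2.3, there is a unique $v_s=e_s+\sum_{i\le m'}c_{s,i}\partial_i$ with
$$E_s(a)=\big(v_sT(a)\big)(0)\qquad(s\in X,\ a\in A). \tag{6}$$
Keep the $v_s$ of $D^0$ for $\operatorname{wt}s<r$, and put $v_s=0$ for $\operatorname{wt}s>r$. This defines $D$.

Only the slots in $X$ need checking for (C1)–(C3). The definition of $T$ gives $v_{u_i}=\partial_i$ for $i>m$, which is (C1). For $s\in Y$ we have $v_s=0$, which is (C2).

For (C3), let $s\in X$ and $s<u_i$. Then necessarily $i>m$. Given $a\in S$, choose $y$ with $T(y)=ax_i$. Then $y\in K$, and $E_u(y)=0$ for all $u\in U\setminus\{u_i\}$. By (6) and (P2), $c_{s,i}(a)=E_s(y)=0$. Thus $D$ is canonical.

For $b=b'+\sum_{i>m}t_ix_i$, with $b'\in Q$ and $t_i\in S$, we have
$$\nabla b\equiv_r\nabla^0b'+\sum_{s\in X}(v_sb)(0)\,s. \tag{7}$$
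Indeed, if $\operatorname{wt}s<r$ and $i>m$, then $v_s(t_ix_i)s=e_s(t_i)x_is$ has weight greater than $r$. If $\operatorname{wt}s=r$, only the constant term of $v_sb$ contributes.

Take $b=T(a)$ in (7) and use (6). This gives
$$\nabla T(a)\equiv_r\nabla^0T'(a)+\rho(a,T'(a))\equiv_r\sum_jT(\delta_ja)\,\varepsilon_j,$$
which is (4). Existence is proved.

**Step 5: uniqueness.** Now let $(\lambda,D,T)$ be any $r$-solution with the given truncation, and let $u_i$, for $i>m$, be its new pivots. Write
$$T(a)=T_1(a)+\sum_{i>m}t_i(a)x_i,\qquad T_1(a)\in Q.$$
Formula (7) holds for this $D$ by the same argument. So (4) says that
$$\rho(a,T_1(a))=\sum_{s\in X}\big(v_sT(a)\big)(0)\,s .$$
By (C2), the right side vanishes on $Y$. Hence $T_1=T'$, and (6) holds. By (C1), $t_i=E_{u_i}$.

It remains to identify the new pivots. For $y\in K$ the element $T(y)$ is homogeneous of weight $r$. So (6) and (C3) give
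$$E_s(y)=\sum_{i>m,\ u_i\le s}c_{s,i}\big(E_{u_i}(y)\big)\qquad(y\in K,\ s\in X). \tag{8}$$
If $s$ is not a new pivot, (8) shows that $E_s(J_s)=0$, so $s\notin U$. If $s=u_i$, choose $y$ with $T(y)=ax_i$ and $a\ne0$. Then $y\in J_s$ by (8), and $E_s(y)=a$, so $s\in U$.

Thus the new pivots are exactly the elements of $U$. This determines $\lambda$ and $T$. Since $T$ is surjective, (6) then determines $D$. ∎

*Proof of Theorem 3.1.* Proposition 3.2 gives a unique $r$-solution for every $r$, and these are compatible under truncation. Let $\lambda$ be the union of their types. Give $v_s$ its value in any $r$-solution with $r\ge\operatorname{wt}s$, and let $T$ be the inverse limit of the homomorphisms.

Each instance of (C1)–(C3) holds at a finite stage, so $D$ is canonical. The image of $T$ is dense, and (4) for all $r$ gives $T\delta_j=D_jT$.

Conversely, any triple as in the theorem truncates to an $r$-solution for every $r$. This proves uniqueness.

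Finally, $\ker T$ is a proper ideal stable under all $\delta_j$. It is zero if the tuple is simple. ∎

**Remark 3.3.** Suppose that $A$ and $S$ are algebras over a field $k$, and that $\pi$ and the $\delta_j$ are $k$-linear. Then $T$ and $D$ are $k$-linear. Indeed, if $T^0$ and $D^0$ are $k$-linear, then so is $\rho$, and hence so are $T'$, $E_s$, $T$ and $v_s$.

## 4. Proofs of Theorems B and C

*Proof of Theorem B.* Put $A=O_n(S)$ and $N=\{b\in A:b(0)=0\}$.

We first show that any ideal $I\not\subseteq N$ equals $A$. The constant terms of elements of $I$ form a nonzero ideal of $S$, so they fill $S$. Multiplying by $a'x^{[\alpha]}$ shows that $I$ contains $aa'x^{[\alpha]}$ up to terms of higher degree, for all $a,a'\in S$. Since $S^2=S$, downward induction on the degree gives $I=A$.

Thus $N$ is the unique maximal ideal. Every automorphism of $A$ therefore induces one of $S$, and $\operatorname{Aut}A=G\rtimes\operatorname{Aut}S$.

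(1) By Lemma 2.2(c), a nonzero ideal stable under a canonical tuple is not contained in $N$. So every canonical tuple is simple.

Conversely, let $\Delta$ be simple. Apply Theorem 3.1 with $\pi(b)=b(0)$, obtaining $(\lambda,D,T)$ with $T$ injective. We claim that $\lambda$ has length $n$.

Regard $N/N^2\cong S^n$ as a group with operators, the operators being the left and right multiplications by $S$. It has composition length $n$. Let $h$ be a finite number not exceeding the length of $\lambda$. By density, taking the coefficients of $x_1,\dots,x_h$ in $T(a)$ gives a surjection $N/N^2\to S^h$ compatible with these operators. Hence $h\le n$.

So $\lambda$ is finite, and $T$ is an isomorphism. Comparing composition lengths again shows that $\lambda$ has length $n$. Thus $T\in G$ and $\Delta=T^{-1}DT$. The uniqueness in Theorem 3.1 completes the proof of (1).

(2) Conjugation by $\tau\in\operatorname{Aut}S$ replaces $e_s$ and $c_{s,i}$ by $\tau e_s\tau^{-1}$ and $\tau c_{s,i}\tau^{-1}$. So it preserves each $\operatorname{Can}_\lambda(S)$.

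Suppose that $g\tau$, with $g\in G$, conjugates a canonical tuple $D$ to a canonical tuple $D'$. Then $\tau D\tau^{-1}=g^{-1}D'g$. By (1), $g=1$, the types agree, and $D'=\tau D\tau^{-1}$. This gives both assertions.

(3) A canonical tuple over $S=k$ is $k$-linear exactly when all $e_s=0$. Also $\operatorname{Aut}_kO_n(k)\subseteq G$. Now apply part (1), Remark 3.3 and formula (1). ∎

*Proof of Theorem C.* (1) Given $(R,\Delta)$, choose a maximal ideal $\mathfrak m$ and apply Theorem 3.1 to $R\to k=R/\mathfrak m$. This gives the required embedding. It is unital, because $b^p=b(0)^p$ in $B_\lambda(k)$ and hence $T(1)=T(1)^p=1$.

Conversely, let $R\subseteq B_\lambda(k)$ be a dense $D$-stable unital subring. If $a\in R$ and $a(0)\ne0$, density gives $b\in R$ with $(ab)(0)=1$. Then $(ab)^p=1$, so $a$ is a unit of $R$. Thus $R$ is local with residue field $k$. By Lemma 2.2(c), every nonzero $D$-stable ideal contains a unit.

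(2) An isomorphism $\varphi:(R,D)\to(R',D')$ induces an isomorphism $\tau:k\to k'$ of residue fields. Both $(\lambda,D,\text{inclusion})$ and $(\lambda',\tau^{-1}D'\tau,\tau^{-1}\varphi)$ satisfy Theorem 3.1 for $R\to k$. They are therefore equal, which is the assertion. The converse is clear.

(3) If $\lambda$ is finite, then $R=O_n(k)$ is Noetherian. If $\lambda$ is infinite, let $\mathfrak m$ be the maximal ideal of $R$. The coefficients of $x_1,\dots,x_h$ give a $k$-linear surjection $\mathfrak m/\mathfrak m^2\to k^h$ for every $h$. So $\mathfrak m$ is not finitely generated. ∎

## 5. Proof of Theorem A

Let $d=1$. The only type of length $n$ is $(0,\dots,0)$. By (2),
$$L_m=\{z_{p^m-1}\varepsilon_1\},\qquad u_m=z_{p^{m-1}-1}\varepsilon_1 .$$
The only free slot is $z_{p^n-1}\varepsilon_1$, and it is larger than every pivot. So the canonical derivations are exactly the $D_{e,c}$. Theorem B now gives the bijection in (1), the conjugacy classes and the isotropy groups.

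Next, $\partial z_i=z_{i-1}$ for $i\ge1$. To see this, let $x_m$ be the first variable occurring in $z_i$. The $m$-th term of $\partial$ sends $z_i$ to $z_{i-1}$. The earlier terms differentiate absent variables, and the later ones produce a factor $x_m^p=0$.

Writing $b=\sum_ib_iz_i$, it follows that $D_{e,c}$ acts on coefficient vectors by
$$(b_0,\dots,b_{p^n-1})\longmapsto\Big(b_1,\dots,b_{p^n-1},\ e(b_0)+\sum_mc_m(b_{p^{m-1}})\Big). \tag{9}$$
Therefore $(D_{e,c}^ib)(0)=b_i$ for $i<p^n$, and
$$(D_{e,c}^{p^n}b)(0)=e(b_0)+\sum_mc_m(b_{p^{m-1}}).$$
Taking $b=g(a)$ gives the two formulas in (1). Formula (9) also gives $\ker D_{e,c}=\ker e$, which completes (2).

For (3), note that $D_{e,c}$ is $k_0$-linear with one-dimensional kernel. If it is nilpotent, then $O_n(k)$ is finite-dimensional over $k_0$, so $h$ is finite. When $h$ is finite, (9) is a block companion matrix. Its characteristic polynomial is
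$$\det\Big(t^{p^n}-\sum_mt^{p^{m-1}}c_m-e\Big),$$
which proves the nilpotency criterion.

If $k$ is perfect, then $\operatorname{Der}k=0$. So $e=0$ and $h=1$, and nilpotency forces $c=0$. There is then a single nilpotent class.

If $k$ is imperfect, let $e$ be the partial derivative with respect to one element of a $p$-basis of $k$. Then $e\ne0$ and $e^p=0$. By (9), $D_{e,0}^{p^n}$ acts as $e$ on each coefficient, so $D_{e,0}$ is nilpotent. By (2), it is not conjugate to $D_{0,0}$. ∎
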